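\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{Id}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title[Slices and the Daugavet equation for polynomials]{Slices and the Daugavet equation for polynomials on C$^*$-algebras and JB$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the real part of a scalar polynomial on a JB$^*$-triple is almost maximal on a whole slice of the closed unit ball. This gives one short proof for both halves of a theorem of Cabezas, Mart\'in and Peralta: on a JB$^*$-triple, the Daugavet property and the alternative Daugavet property imply their polynomial versions.
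\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a non-zero complex Banach space with closed unit ball $\B_X$. One says that $X$ has the \emph{Daugavet property} (\emph{DPr}) when every rank-one operator $T\colon X\to X$ satisfies
\begin{equation}\label{DE}\tag{DE}
\|\id_X+T\|=1+\|T\|,
\end{equation}
and the \emph{alternative Daugavet property} (\emph{ADP}) when every such operator satisfies
\begin{equation}\label{aDE}\tag{aDE}
\max_{|w|=1}\|\id_X+wT\|=1+\|T\|.
\end{equation}
The basic references are \cite{KSSW} and \cite{MO}, respectively.

Both equations are meaningful for polynomials. Here a \emph{polynomial} is a finite sum of continuous homogeneous polynomials, constants included, and its norm is $\|P\|=\sup_{x\in\B_X}\|P(x)\|$. It is \emph{weakly compact} if $P(\B_X)$ is relatively weakly compact. Requiring \eqref{DE}, or \eqref{aDE}, of all weakly compact polynomials $X\to X$ defines the \emph{polynomial Daugavet property}, or the \emph{alternative polynomial Daugavet property} (see \cite{CGMM}). After the work of E.~Santos \cite{Santos} on approximable polynomials, D.~Cabezas, M.~Mart\'in and A.~M.~Peralta obtained the following result.

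\begin{theorem}[Main result, \cite{CMP}]\label{t main}
Let $E$ be a JB$^*$-triple, for instance a C$^*$-algebra.
\begin{enumerate}[$(a)$]
\item The DPr of $E$ implies its polynomial Daugavet property.
\item The ADP of $E$ implies its alternative polynomial Daugavet property.
\end{enumerate}
\end{theorem}

The proof in \cite{CMP} starts from the description of the two linear properties by minimal tripotents, and splits into cases according to a triple spectrum and the rank of a Peirce subspace. It depends on the joint strong$^*$ continuity of the triple product on bounded sets and on the sequential strong$^*$ continuity of polynomials. S.~Dantas, M.~Mart\'in and Y.~Perreau \cite{DMP} later proved $(a)$ for every Banach space, by inserting Shvidkoy's lemma \cite{Sh} into the inductive averaging construction of Davie and Gamelin \cite{DG}. Their method does not give $(b)$, which is false for general Banach spaces \cite{CGMM}. To our knowledge, the only available proof of $(b)$ is the original one.

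The aim of this note is to prove $(a)$ and $(b)$ together, without any of those tools. A \emph{slice} of $\B_X$ is a set
\[
S(\varphi,\delta)=\{x\in\B_X\colon \re\varphi(x)>1-\delta\}\qquad(\varphi\in X^*,\ \|\varphi\|=1,\ \delta>0).
\]
We shall see that on a JB$^*$-triple, with no Daugavet-type hypothesis, the set where the real part of a polynomial is almost maximal always contains a slice (Theorem~\ref{t slices}). As far as we know, this is new. It lets us replace a weakly compact polynomial by a single rank-one operator, to which the definition of the DPr or the ADP applies directly.

The idea is as follows. Suppose that the real part of a polynomial attains its maximum over the ball at $u$, and let $x$ be another point of the face exposed by the derivative at $u$. In the bidual this face has a centre $e$, and it contains the two complex discs centred at $e$ with $u$ and $x$ on their boundaries. Hopf's boundary lemma carries the maximum from $u$ to $e$, and the maximum principle carries it from $e$ to $x$. If the maximum is not attained, we pass to $\ell_\infty(E)$.

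The auxiliary devices are borrowed. Extending polynomials by ultrafilters and local reflexivity is a known technique \cite{LR}, and the shape of the faces is due to Friedman and Russo \cite{FR} and to Edwards and R\"uttimann \cite{ER}. The treatment of weakly compact maps through a small slice of their range comes from \cite{KSSW,CGMM}. The maximum modulus principle is also used in \cite{CMP}, along a minimal diagonalizing tripotent.

Section~\ref{s pol} records two standard facts on polynomials, Section~\ref{s faces} studies the faces of the unit ball of a JB$^*$-triple, and Section~\ref{s main} proves the theorems.

\section{Revisiting limits and extensions of polynomials}\label{s pol}

We write $p'(u)\in X^*$ for the derivative at $u$ of a scalar polynomial $p$ on $X$, and we fix a free ultrafilter $\U$ on $\mathbb N$.

Let $(p_n)$ be scalar polynomials on $X$ whose degrees and norms are uniformly bounded. By Cauchy's inequalities and polarization, the symmetric multilinear forms of their homogeneous parts are uniformly bounded. Taking pointwise limits of these forms, we see that $q(z):=\lim_\U p_n(z)$ is a polynomial and that
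\begin{equation}\label{eq limit}
q'(u)(z)=\lim_\U p_n'(u)(z)\qquad(u,z\in X).
\end{equation}

\begin{lemma}\label{l extension}
Let $q$ be a scalar polynomial on a Banach space $Y$ with $\re q\le M$ on $\B_Y$. Let $G\subseteq Y^{**}$ be a finite-dimensional subspace, let $u\in G\cap Y$, and put $\varphi=q'(u)$. Then there is a polynomial $\widetilde q$ on $G$ such that
\[
\widetilde q=q\ \text{ on }G\cap Y,\qquad \re\widetilde q\le M\ \text{ on }\B_G,\qquad \widetilde q\,'(u)(z)=z(\varphi)\ \text{ for }z\in G.
\]
\end{lemma}

\begin{proof}
The principle of local reflexivity \cite{JRZ} provides linear maps $T_n\colon G\to Y$ which fix $G\cap Y$ pointwise and satisfy $\|T_n\|\le1+1/n$ and $\varphi(T_nz)=z(\varphi)$ for $z\in G$. Put $\widetilde q=\lim_\U q\circ T_n$. The first property is clear and the third follows from \eqref{eq limit}. If $\|z\|<1$, then $T_nz\in\B_Y$ for large $n$, so $\re\widetilde q(z)\le M$. Continuity extends this to $\B_G$.
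\end{proof}

\section{A look at the faces of the unit ball of a JB$^*$-triple}\label{s faces}

We refer to \cite{Kaup} for the definition of a JB$^*$-triple; C$^*$-algebras are examples, with $\{a,b,c\}=\frac12(ab^*c+cb^*a)$. If $Y$ is a JB$^*$-triple, so is the space $\ell_\infty(Y)$ of bounded sequences, with the coordinatewise product \cite{Kaup}. The bidual $W=Y^{**}$ is a JB$^*$-triple with separately weak$^*$ continuous product \cite{Di,BT}.

A tripotent $e=\{e,e,e\}$ of $W$ determines three contractive Peirce projections $P_0(e),P_1(e),P_2(e)$, whose sum is the identity. The range $W_2(e)$ of $P_2(e)$ is a JB$^*$-algebra with unit $e$. We need three basic facts from \cite[Lemma~1.3, Lemma~1.6 and Proposition~2]{FR}.
\begin{enumerate}[(F1)]
\item $\|P_2(e)y+P_0(e)y\|=\max\{\|P_2(e)y\|,\|P_0(e)y\|\}$ for all $y\in W$.
\item If $\|y\|=1$ and $P_2(e)y=e$, then $P_1(e)y=0$.
\item (Polar decomposition.) For each non-zero $\varphi\in Y^*$, viewed as a functional on $W$, there is a tripotent $e\in W$ such that $\varphi=\varphi\circ P_2(e)$ and $\varphi$ is positive and faithful on $W_2(e)$.
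\end{enumerate}

The next lemma is an easy case of the description of faces in \cite{ER}. We include its proof, which is the only place where tripotents appear.

\begin{lemma}\label{l centre}
Let $Y$ be a JB$^*$-triple and $\varphi\in Y^*$. There is $e\in Y^{**}$ such that $e(\varphi)=\|\varphi\|$ and
\[
\|e+\zeta(y-e)\|\le1\quad\text{whenever }\ y\in\B_Y,\ \ \varphi(y)=\|\varphi\|,\ \ |\zeta|\le1.
\]
\end{lemma}

\begin{proof}
If $\varphi=0$, take $e=0$. Otherwise take $e$ from (F3), so that $\varphi(e)=\|\varphi\|$. Given $y$ as above, write $P_2(e)y=a+ib$ with $a,b$ self-adjoint in $W_2(e)$. Then $a\le e$ and $\varphi(e-a)=0$, so $a=e$ by faithfulness. Now $1\ge\|e+ib\|^2=1+\|b\|^2$ gives $b=0$. By (F2), $y-e=P_0(e)y$, and (F1) finishes the proof.
\end{proof}

We come to the key step.

\begin{proposition}\label{p face}
Let $q$ be a scalar polynomial on a JB$^*$-triple $Y$. Suppose that $\re q$ attains its supremum $M$ over $\B_Y$ at a point $u$, and put $\varphi=q'(u)$. Then $\re q(x)=M$ for every $x\in\B_Y$ with $\varphi(x)=\|\varphi\|$.
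\end{proposition}

\begin{proof}
Differentiating along the segment from $u$ to any $y\in\B_Y$, we get $\re\varphi(y-u)\le0$. Hence $\varphi(u)=\|\varphi\|$. Take $e$ from Lemma~\ref{l centre}, and $\widetilde q$ from Lemma~\ref{l extension} with $G=\operatorname{span}\{e,u,x\}$. The functions
\[
h_y(\zeta)=M-\re\widetilde q\bigl(e+\zeta(y-e)\bigr)\qquad(y=u,\,x)
\]
are harmonic on $\mathbb C$ and non-negative on the closed unit disc, and $h_u(0)=h_x(0)$.

We have $h_u(1)=0$. The derivative of $h_u$ at $1$ along the real axis vanishes too, because $\widetilde q\,'(u)(u-e)=\varphi(u)-e(\varphi)=0$. As in Hopf's lemma, Harnack's inequality gives
\[
0\le h_u(0)\le\frac{1+r}{1-r}\,h_u(r)\longrightarrow0\qquad(r\to1^-).
\]
Thus $h_x(0)=0$, and $h_x\equiv0$ by the minimum principle. In particular, $M-\re q(x)=h_x(1)=0$.
\end{proof}

\section{Main results}\label{s main}

We first remove the assumption that the supremum is attained.

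\begin{theorem}\label{t slices}
Let $p$ be a scalar polynomial on a JB$^*$-triple $E$, let $M=\sup_{\B_E}\re p$, and let $\varepsilon>0$. Then $\re p>M-\varepsilon$ on some slice of $\B_E$.
\end{theorem}

\begin{proof}
Choose $u_n\in\B_E$ with $\re p(u_n)\to M$, and put $\varphi_n=p'(u_n)$, a bounded sequence in $E^*$. If no slice works, there are $x_n\in\B_E$ with
\[
\re\varphi_n(x_n)>\|\varphi_n\|-1/n\qquad\text{and}\qquad\re p(x_n)\le M-\varepsilon
\]
(if $\varphi_n=0$, the first condition is automatic).

On the JB$^*$-triple $Y=\ell_\infty(E)$, consider the polynomial $q((y_n))=\lim_\U p(y_n)$ and the points $u=(u_n)$ and $x=(x_n)$ of $\B_Y$. We have $\re q\le M$ on $\B_Y$ and $\re q(u)=M$. By \eqref{eq limit}, the functional $\varphi=q'(u)$ is given by $\varphi((y_n))=\lim_\U\varphi_n(y_n)$. Therefore
\[
\|\varphi\|\le\lim_\U\|\varphi_n\|=\re\varphi(x),
\]
and so $\varphi(x)=\|\varphi\|$. Proposition~\ref{p face} gives $\re q(x)=M$, whereas $\re q(x)\le M-\varepsilon$ by construction.
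\end{proof}

For the last step, recall that the closed convex hull $K$ of a relatively weakly compact set is weakly compact (Krein's theorem), and is therefore the closed convex hull of its strongly exposed points (see \cite[Chapter~5]{BL}). A point $y\in K$ is \emph{strongly exposed} by a functional $\psi$ if $\re\psi(y)=\sup_K\re\psi$ and $\|z_n-y\|\to0$ whenever $z_n\in K$ and $\re\psi(z_n)\to\re\psi(y)$.

\begin{proof}[Proof of Theorem~\ref{t main}]
Let $P\colon E\to E$ be a weakly compact polynomial, which we may assume to be non-zero, and let $0<\varepsilon<\|P\|$. The closed convex hull $K$ of $P(\B_E)$ has a point $y$, strongly exposed by some $\psi\in E^*$, with $\|y\|>\|P\|-\varepsilon$. The polynomial $p=\psi\circ P$ satisfies $\sup_{\B_E}\re p=\sup_K\re\psi$. Hence Theorem~\ref{t slices} provides a slice $S=S(\varphi,\delta)$ of $\B_E$ such that
\begin{equation}\label{eq constant}
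\|P(x)-y\|<\varepsilon\qquad(x\in S).
\end{equation}

Apply the hypothesis to the rank-one operator $T=\varphi(\cdot)\,y$. We obtain a unimodular scalar $w$, equal to $1$ in case $(a)$, and points $x_n\in\B_E$ with
\[
\|x_n+w\varphi(x_n)y\|\longrightarrow1+\|y\|.
\]
Since $y\ne0$, this forces $|\varphi(x_n)|\to1$. Multiplying each $x_n$ by a unimodular scalar, we may assume that $\varphi(x_n)\to1$. Then $x_n\in S$ for large $n$, and $\|x_n+wy\|\to1+\|y\|$. By \eqref{eq constant},
\[
\|\id_E+wP\|\ge\limsup_n\|x_n+wP(x_n)\|\ge1+\|y\|-\varepsilon>1+\|P\|-2\varepsilon.
\]
As $\varepsilon$ is arbitrary and the reverse inequalities are trivial, $P$ satisfies \eqref{DE} in case $(a)$ and \eqref{aDE} in case $(b)$.
\end{proof}

We close with an example showing that the shape of the faces matters.

\begin{remark}
Theorem~\ref{t slices} fails for the complex space $\ell_1^2$. The real part of $p(z_1,z_2)=4z_1z_2$ has maximum $1$ on the unit ball, but every slice contains an extreme point, and $p$ vanishes at all extreme points. This agrees with the fact that $\ell_1^2$ has the ADP and lacks the alternative polynomial Daugavet property \cite{CGMM}.
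\end{remark}

\end{document}
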